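\documentclass[12pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\DeclareMathOperator{\ce}{ce}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\ow}{\overline{w}}
\newcommand{\oE}{\overline{E}}
\newcommand{\m}[1]{\mathtt{#1}}
\newcommand{\run}[1]{\langle #1\rangle}

\begin{document}

\title{The repetition threshold for ternary rich words,\\ without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Currie, Mol, and Peltom\"aki proved that the least critical exponent of an infinite ternary rich word is $1+1/(3-\mu)\approx 2.25876$, where $\mu$ is the real root of $x^3-2x^2-1$. Their lower bound depends on backtracking searches, and so does the recent shorter proof by Dvo\v{r}\'akov\'a, Mol, and Pelantov\'a. We give a short proof of both bounds that can be checked by hand. The searches are replaced by a lemma on palindromes with at most four return words. The extremal word is given by a single recurrence, and its richness and critical exponent are derived from one description of its repeated factors.
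\end{abstract}

\section{Introduction}

A recurring question in combinatorics on words is how small the exponents of repetitions can be kept in an infinite word of a prescribed kind. Here the words are required to be rich. A word of length $n$ has at most $n$ distinct nonempty palindromic factors~\cite{DJP}, and it is \emph{rich} if it has exactly $n$. An infinite word is rich when its finite factors are.

Pelantov\'a and Starosta~\cite{PS} showed that infinite rich words cannot avoid squares, and Vesti~\cite{Vesti} asked for their repetition threshold over each alphabet. Over two letters the answer is $2+\sqrt2/2$, by a construction of Baranwal and Shallit~\cite{BS} and a matching bound of Currie, Mol, and Rampersad~\cite{CMR}. Our purpose is to give a simple proof of the answer over three letters.

\begin{theorem}[Currie, Mol, and Peltom\"aki~\cite{CMP}]\label{thm:main}
Let $\mu\approx 2.20557$ be the real root of $x^3-2x^2-1$, and put $\rho=1/(3-\mu)$. Every infinite ternary rich word has critical exponent at least $1+\rho\approx 2.25876$, and some infinite ternary rich word has critical exponent exactly $1+\rho$.
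\end{theorem}

In~\cite{CMP}, the lower bound comes from a structure theorem for $16/7$-power-free rich words. Its proof uses a list of $27$ forbidden factors and a series of backtracking searches, some of which reach words of length about $500$. The richness and the critical exponent of the extremal word are then established separately, by working through two morphisms and a transducer. Dvo\v{r}\'akov\'a, Mol, and Pelantov\'a~\cite{DMP} have since shortened the proof of the structure theorem considerably by automating it. In their argument, computer searches carry out both the base case and the inductive step. The proof below needs no search.

Following~\cite{CMP}, we call the word $\overline{u}$ obtained from $u$ by exchanging $\m1$ and $\m2$ the \emph{sister} of $u$. Define palindromes $w_n$ by
\begin{equation}\label{eq:def}
w_0=\m{010},\qquad w_1=w_0\,\m{11}\,w_0,\qquad w_2=w_1w_1,\qquad w_{n+3}=w_{n+2}\,\ow_n\,w_{n+2}.
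\end{equation}
An \emph{$n$-factorization} of a bi-infinite word is a factorization into \emph{blocks} taken alternately from $\{w_n,w_{n+1},w_{n+2}\}$ and from $\{\ow_n,\ow_{n+1},\ow_{n+2}\}$.

\begin{theorem}[Structure Theorem]\label{thm:structure}
Let $\z$ be a uniformly recurrent bi-infinite word over $\{\m0,\m1,\m2\}$ that is rich and $43/19$-power-free. After a permutation of the letters, $\z$ has an $n$-factorization for every $n\ge0$.
\end{theorem}

This assumes more than the structure theorem of~\cite{CMP}, but nothing is lost in Theorem~\ref{thm:main}, because $43/19\approx2.26316$ exceeds $1+\rho$. The main new step is Lemma~\ref{lem:four}: if a palindrome has at most four return words in $\z$, then one of them is more than $19/5$ times as long as the palindrome. Each unwanted configuration either contains an evident repetition or produces a palindrome that violates this lemma.

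Several ideas are borrowed. The plan of removing one layer of structure at a time is that of~\cite{CMR,CMP}. The limit of the $w_n$ is a new description of the extremal word of~\cite{CMP}, and we prove it rich by the criterion used there. As in~\cite{DMP}, we pass to a uniformly recurrent word and study return words to palindromes. Sequences of such return words are known to inherit richness~\cite{BPS}. Our trees are simple relatives of those of Bucci, De Luca, Glen, and Zamboni~\cite{BDGZ}, and they play the part that the Compatibility Lemma plays in~\cite{DMP}. Lemma~\ref{lem:four} can be seen as a quantitative form, for few return words, of the theorem of~\cite{PS} that recurrent rich words contain overlaps. Finally, tracing maximal repetitions through successive factorizations is the idea behind Krieger's method~\cite{Krieger}, which is also adapted in~\cite{CMP}.

Section~\ref{sec:background} collects notation and the general results that we quote. We prove Theorem~\ref{thm:structure} in Section~\ref{sec:structure}, show in Section~\ref{sec:rich} that the limit of the $w_n$ is rich, and finish the proof of Theorem~\ref{thm:main} in Section~\ref{sec:exponent}. Section~\ref{sec:more} comments on larger alphabets.

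\section{Notation, Terminology, and Background}\label{sec:background}

\subsection{Words and Repetitions}

We write $|u|$ for the length of $u$ and $u^R$ for its reversal. A word of length $L$ with period $p$ has \emph{exponent} $L/p$ and \emph{excess} $L-2p$ with respect to $p$. The \emph{critical exponent} $\ce(\mathbf u)$ is the supremum of the exponents of the factors of $\mathbf u$. The word $\mathbf u$ is \emph{$r$-power-free} if all these exponents are less than $r$. The \emph{repetition threshold} of a class of infinite words is the infimum of their critical exponents.

A word is \emph{uniformly recurrent} if each of its factors occurs in all of its sufficiently long factors. For every infinite word $\mathbf u$ over a finite alphabet, some uniformly recurrent bi-infinite word has all its factors among those of $\mathbf u$. This is the standard existence of minimal subshifts~\cite{Furstenberg}.

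Given two consecutive occurrences of $w$, let $r$ be the word from the start of the first up to the start of the second. Then $r$ is a \emph{return word} to $w$, and $rw$ is a \emph{complete return} to $w$. A factor is \emph{right-special} if it can be followed by two different letters. We write $\mathcal C(n)$ and $\mathcal P(n)$ for the numbers of factors and of palindromic factors of length $n$. We quote two facts about rich words.

\begin{theorem}[\cite{GJWZ}]\label{thm:returns}
In a rich word, every complete return to a palindrome is a palindrome.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{BMP}, \cite[Theorem 1.1]{BDGZ}}]\label{thm:count}
A uniformly recurrent infinite word whose set of factors is closed under reversal satisfies
\[
\mathcal P(n)+\mathcal P(n+1)\le \mathcal C(n+1)-\mathcal C(n)+2\qquad\text{for all }n\ge0.
\]
It is rich if and only if equality holds for all $n$.
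\end{theorem}

\subsection{The Palindromes \texorpdfstring{$w_n$}{w(n)}}

The lengths $\ell_n=|w_n|$ are $3,8,16,35,78,\dots$, with $\ell_{n+3}=2\ell_{n+2}+\ell_n$. By~\eqref{eq:def}, each of $w_{n+1}$ and $w_{n+2}$ consists of two copies of its predecessor separated by fewer than $\ell_n$ letters. We also have
\begin{equation}\label{eq:lengths}
2\ell_n\le\ell_{n+1}\le\tfrac83\ell_n\qquad\text{and}\qquad \ell_{n+2}\le2\ell_{n+1}+\ell_n.
\end{equation}
Let $E_n$ be the longest common prefix of $w_{n+1}$ and $w_n\ow_n$, and put $e_n=|E_n|$. After their common prefix $w_{n+2}$, the words $w_{n+3}$ and $w_{n+2}\ow_{n+2}$ continue with $\ow_nw_n$ and $\ow_{n+1}$, respectively. By induction, $E_n$ is therefore a proper prefix of both words that define it, and
\begin{equation}\label{eq:E}
E_0=w_0,\qquad E_1=w_1\m0,\qquad E_{n+2}=w_{n+2}\oE_n.
\end{equation}

\begin{lemma}\label{lem:ratio}
We have $e_n\le\rho\ell_n$ for all $n\ge0$, and $e_n/\ell_n\to\rho$.
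\end{lemma}

\begin{proof}
It is enough to show that $d_n=\ell_n-(3-\mu)e_n$ is nonnegative and bounded. As $\mu-2=\mu^{-2}$, equation~\eqref{eq:E} gives $d_n-d_{n-2}=\mu^{-2}\ell_n-\ell_{n-2}$. Now $\ell_n$ is a linear combination of the $n$th powers of the roots of
\[
x^3-2x^2-1=(x-\mu)(x^2+\mu^{-2}x+\mu^{-1}),
\]
and the contribution of $\mu$ cancels in $\mu^{-2}\ell_n-\ell_{n-2}$. Hence the sequence
\[
g_n=d_n+\mu^{-2}d_{n-1}+\mu^{-1}d_{n-2}\qquad(n\ge2)
\]
has period $2$. The values $e_0,\dots,e_3$ are $3,9,19,44$, so $d_0,\dots,d_3$ are $0.617$, $0.850$, $0.906$, $0.045$ to three decimals. Thus $0.61<g_n<1.37$ for all $n\geq 2$, and $0\le d_n\le g_n$ for $n=2,3$. The latter bounds follow for $n\ge4$ by induction, since
\[
g_n\ge d_n\ge(1-\mu^{-1})g_n-\mu^{-2}g_{n-1}>0.54\cdot0.61-0.21\cdot1.37>0.\qedhere
\]
\end{proof}

\section{The Structure Theorem}\label{sec:structure}

In this section $\z$ satisfies the hypotheses of Theorem~\ref{thm:structure}, and $t=5/19$. Thus \emph{no factor of $\z$ has period $p$ and excess at least $tp$.}

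In an $n$-factorization, we call the blocks $w_i$ \emph{plain} and the blocks $\ow_i$ \emph{barred}. The points between blocks are its \emph{cuts}. The factorization is \emph{rigid} if every occurrence of $w_n$ lies within a plain block and every occurrence of $\ow_n$ lies within a barred block. We construct rigid $n$-factorizations of $\z$ by induction on $n$.

\subsection{Palindromes with Few Return Words}

\begin{lemma}\label{lem:tree}
Partition the finitely many letters occurring in a word $\mathbf u$ into classes. Suppose that for each class, the word strictly between two consecutive occurrences of letters of that class is always a palindrome. Join two distinct classes if they contain letters that are adjacent somewhere in $\mathbf u$. The resulting graph is a tree.
\end{lemma}

\begin{proof}
Take a finite factor that contains all factors of length two, and read it from left to right. Suppose that classes $X\ne Y$ are adjacent for the first time at $xy$, where $x\in X$ and $y\in Y$. If a letter of $Y$ had been read before, then the palindrome between the last such letter and $y$ would end with $x$. It would therefore begin with $x$, giving an earlier adjacency. So every new edge leads to a new vertex.
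\end{proof}

Let $w$ be a nonempty palindromic factor of $\z$. Cutting $\z$ just before each occurrence of $w$ gives the \emph{derived word}, whose letters are the finitely many return words to $w$. If $r_1,\dots,r_k$ are consecutive letters of the derived word, then $r_1\cdots r_kw$ is a factor of $\z$ that begins with $w$. When this factor is a palindrome, so is the sequence $r_1,\dots,r_k$, because reflection permutes the occurrences of $w$ and each $r_iw$ is a palindrome.

The occurrences of a letter $v$ of the derived word correspond to the occurrences of the palindrome $vw$ in $\z$. This has two consequences. First, by Theorem~\ref{thm:returns}, Lemma~\ref{lem:tree} applies to the derived word with singleton classes; we call the resulting tree $T_w$. Second, the return words to $v$ in the derived word spell the return words to $vw$ in $\z$. Each of them consists of $v$ followed by a possibly empty run of letters from one component of $T_w-v$.

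Call a return word $r$ to $w$ \emph{short} if $t|r|\le|w|$.

\begin{lemma}\label{lem:component}
If $x$ and $y$ are short, then neither $xx$ nor $xyxyx$ occurs in the derived word. Consequently, if a component $K$ of $T_w-v$ has at most two vertices, all short, then at most $|K|$ return words to $v$ visit $K$. Each has the form $vx$ or $vxyx$, where $x$ is the neighbor of $v$ in $K$ and $y$ is the other vertex of $K$.
\end{lemma}

\begin{proof}
The word $xxw$ has period $|x|$ and excess $|w|\ge t|x|$. The word $xyxyxw$ has period $|xy|$ and excess $|x|+|w|\ge t|xy|$. So neither occurs in $\z$. A visit to $K$ begins and ends at $x$, which leaves only $x$ and $xyx$.
\end{proof}

\begin{lemma}\label{lem:four}
If a nonempty palindromic factor of $\z$ has at most four return words, then one of them is not short.
\end{lemma}

\begin{proof}
Let $w$ be a counterexample with as few return words as possible. The tree $T_w$ is a star or a path on four vertices. Let $v$ be the center of the star, or a longest one of the two inner vertices of the path. By Lemma~\ref{lem:component}, the palindrome $vw$ has fewer return words than $w$, and each is of the form $vx$, or of the form $vxyx$ with $|x|\le|v|$. Since
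\[
t|vx|\le|v|+|w|\qquad\text{and}\qquad t|vxyx|\le3t|v|+t|y|\le|v|+|w|,
\]
they are all short return words to $vw$. This contradicts the choice of $w$.
\end{proof}

\subsection{The First Layer}

\begin{proposition}\label{prop:first}
After a permutation of the letters, $\z$ has a rigid $0$-factorization.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tree} applied to $\z$, we can name the letters so that $\m0$ occurs while $\m{12}$ and $\m{21}$ do not. As $\z$ contains no cube, the return words to $\m0$ are among
\[
\m0,\qquad \m{01},\qquad \m{011},\qquad \m{02},\qquad \m{022}.
\]
These are short, so all five occur by Lemma~\ref{lem:four}.

Call $\m{01}$ and $\m{011}$ \emph{partners}, and likewise $\m{02}$ and $\m{022}$. If $r_1,\dots,r_k$ lie between consecutive letters from $\{\m{01},\m{011}\}$ in the derived word, then $\m1r_1\cdots r_k\m{01}$ is a complete return to $\m1$. So $r_1,\dots,r_k$ is a palindrome. By Lemma~\ref{lem:tree} and symmetry, identifying two partners in $T_{\m0}$ creates no cycle of length three or more. Hence partners are at distance at most two in $T_{\m0}$.

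Like every tree on five vertices, $T_{\m0}$ has a vertex $v$ whose removal leaves components of at most two vertices. By Lemma~\ref{lem:component}, the palindrome $v\m0$ has at most four return words. Those of the form $vx$ have length at most $|v|+3$ and are short. Those of the form $vxyx$ have length at most $|v|+9$ and are short if $|v|\ge2$. Lemma~\ref{lem:four} therefore shows that $v=\m0$ and that some component has two vertices.

In any such component $\{x,y\}$, with $y$ the leaf, the partner of $y$ must be $x$. Moreover $y$ is the longer partner, since $\m{011}\,\m{01}\,\m{011}$ contains $\m{10101}$. After exchanging $\m1$ and $\m2$ if necessary, $T_{\m0}$ thus contains the path $\m0,\m{02},\m{022}$, and there are two cases.

\smallskip\noindent
\textbf{Case 1:} Both $\m{01}$ and $\m{011}$ are leaves adjacent to $\m0$. The return words to $\m{00}$ are then $r=\m{00202202}$ and some of the short words $\m{001}$, $\m{0011}$, $\m{002}$. We apply Lemma~\ref{lem:component} to $T_{\m{00}}$.

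If $r$ is not a leaf, then the components of $T_{\m{00}}-r$ have at most two vertices. So $r\m{00}$ has at most three return words other than $r$, and all its return words have length at most $20<|r\m{00}|/t$.

If $r$ is a leaf with neighbor $u$, then $u\m{00}$ has at most two return words other than $ur$ and $urr$. All its return words have length at most $|u|+16$, and $t(|u|+16)\le|u|+2$ because $|u|\ge3$. Both possibilities contradict Lemma~\ref{lem:four}.

\smallskip\noindent
\textbf{Case 2:} The tree $T_{\m0}$ is the path $\m{011},\m{01},\m0,\m{02},\m{022}$. The return words to $\m{00}$ are then among $\m{001}$, $\m{00101101}$, and their sisters. Cutting $\z$ in the middle of every $\m{00}$ thus gives pieces from $\{w_0,w_1,\ow_0,\ow_1\}$. A piece $w_0$ next to a piece $w_0$ or $w_1$ would produce $\m{0010010}$ or $\m{0100100}$, of exponent $7/3$. Hence every maximal run of unbarred pieces spells $w_0$, $w_1$, or $w_1w_1=w_2$, and similarly for the sisters. These runs form a $0$-factorization. It is rigid because every $\m1$ is interior to a plain block and every $\m2$ is interior to a barred block.
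\end{proof}

\subsection{The Inner Layers}

Fix a rigid $n$-factorization of $\z$. Write $a,b,c$ for $w_n,w_{n+1},w_{n+2}$, write $A,B,C$ for their sisters, and write $\alpha,\beta,\gamma$ for their lengths. Then $a$ is a prefix and a suffix of $b$, and $b$ is a prefix and a suffix of $c$. By~\eqref{eq:lengths}, we have $\beta\le\frac83\alpha$ and $\gamma\le2\beta+\alpha$. Angle brackets denote runs of consecutive blocks, as opposed to factors of $\z$. Our assumptions are invariant under reversal and under taking sisters, and we use both symmetries freely.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}[label=\normalfont(\roman*)]
\item For $x\in\{a,b,c\}$, the occurrences of $AxA$ in $\z$ are exactly the blocks $x$ extended by $\alpha$ letters on each side.
\item Lemma~\ref{lem:tree} applies to the sequence of blocks whenever each class is a singleton, $\{b,c\}$, or $\{B,C\}$.
\end{enumerate}
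\end{lemma}

\begin{proof}
An occurrence of $b$ consists of two occurrences of $a$ separated by fewer than $\alpha$ letters. No barred block fits between them, so by rigidity the occurrence of $b$ lies within one plain block. The same argument then applies to $c$. Rigidity also shows that the cuts are exactly the midpoints of the occurrences of $aA$ and $Aa$. This proves~(i).

For (ii), let $u$ be the run between consecutive blocks from a plain class. If the class is $\{x\}$, then $AxuxA$ is a complete return to $AxA$. If it is $\{b,c\}$, then $bub$ is a complete return to $b$. In both cases the central factor $aua$ is a palindrome. Its reflection permutes the occurrences of $aA$ and $Aa$, and hence the cuts. Since blocks are palindromes, $u$ is a palindromic sequence of blocks.
\end{proof}

\begin{lemma}\label{lem:forbidden}
None of $\run{AaA}$, $\run{BaB}$, $\run{CaBa}$, $\run{CaCa}$ occurs. In particular, if $\run{XaYa}$ occurs with $X,Y\in\{B,C\}$, then $X=B$ and $Y=C$.
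\end{lemma}

\begin{proof}
Together with their neighbors, these runs contain the factors $aAaAa$, $aBaBa$, $BaBaA$, and $aCaCaA$, respectively. The ratios of excess to period are
\[
\frac12,\qquad\frac{\alpha}{\alpha+\beta},\qquad\frac{\alpha}{\alpha+\beta},\qquad\frac{2\alpha}{\alpha+\gamma}.
\]
Each is at least $\alpha/(\alpha+\beta)\ge3/11>t$.
\end{proof}

\begin{proposition}\label{prop:inner}
Every block $a$ lies in $\run{CaC}$, and every block $A$ lies in $\run{cAc}$.
\end{proposition}

\begin{proof}
By symmetry, it suffices to exclude $\run{aA}$ and then $\run{aB}$.

\smallskip\noindent
\textbf{Step 1.} Suppose that $\run{aA}$ occurs. By Lemma~\ref{lem:forbidden}, it is preceded by $B$ or $C$ and followed by $b$ or $c$. So the tree on the four classes $\{B,C\},\{a\},\{A\},\{b,c\}$ is the path in this order. Thus every block $B$ or $C$ has $a$ on both sides, and every block $b$ or $c$ has $A$ on both sides. A run $\run{XaY}$ with $X,Y\in\{B,C\}$ would now extend to $\run{aXaYa}$. Lemma~\ref{lem:forbidden}, read in the two directions, would give both $X=B$ and $X=C$. So neither such a run nor its sister occurs, and the return words to the block $a$ are among
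\[
\run{aB},\qquad\run{aC},\qquad\run{aAbA},\qquad\run{aAcA}.
\]
By Lemma~\ref{lem:blocks}(i), the palindrome $AaA$ has at most four return words, each of length at most $3\alpha+\gamma<10\alpha<3\alpha/t$. This contradicts Lemma~\ref{lem:four}. Hence $a$ and $A$ are never adjacent.

\smallskip\noindent
\textbf{Step 2.} Suppose that $\run{aB}$ occurs. By Step 1 and Lemma~\ref{lem:forbidden}, it is preceded by $C$, and therefore followed by $b$ or $c$. The tree in which only $b$ and $c$ are identified then contains the path $C,a,B,\{b,c\}$. So $C$ is never adjacent to $b$ or $c$; that is, it always has $a$ on both sides.

We list the return words to the block $B$. By Step 1 and Lemma~\ref{lem:forbidden}, the run $\run{Ba}$ can only continue as $\run{BaCaB}$. Every other return word has the form $\run{Bx_1Ax_2\cdots Ax_k}$, where $x_1,\dots,x_k$ is a palindrome over $\{b,c\}$. By the sister of Lemma~\ref{lem:forbidden}, we have $(x_i,x_{i+1})=(b,c)$ whenever $i+2\le k$, so $k\le3$. As $\run{bAb}$ does not occur, the return words are among
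\[
\run{BaCa},\qquad\run{Bb},\qquad\run{BcAc},\qquad\run{Bc},\qquad\run{BbAcAb}.
\]
The last two cannot both occur, since the tree of singleton classes would contain the cycle $B,b,A,c$. So the palindrome $aBa$ has at most four return words. Each has length at most $5\beta+3\alpha$, and $t(5\beta+3\alpha)\le\beta+2\alpha$ because $6\beta\le23\alpha$. This again contradicts Lemma~\ref{lem:four}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Proposition~\ref{prop:first} starts the induction. In a rigid $n$-factorization, the runs $\run{cAc}$ and $\run{CaC}$ are pairwise disjoint by Lemma~\ref{lem:forbidden}. Merge each of them into one block $w_{n+3}$ or $\ow_{n+3}$. By Proposition~\ref{prop:inner}, the result is an $(n+1)$-factorization. It is rigid, because every occurrence of $b$ already lay within a plain block, and every occurrence of $B$ within a barred block.
\end{proof}

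\section{Richness}\label{sec:rich}

Let $\w$ be the bi-infinite word that has $\ow_n$ just to the left of the origin and $w_n$ just to the right, for every $n$. Since $\ow_nw_n$ is a factor of $w_{n+3}$, the word $\w$ has the same factors as its right half $\lim w_n$. The set of these factors is closed under reversal and under taking sisters.

Expanding by~\eqref{eq:def} until all indices are at most $n+2$ gives an $n$-factorization of $\w$, whose cuts we call \emph{$n$-cuts}. In particular, $\w$ is uniformly recurrent. In the notation $a,b,c,A,B,C$ for its blocks, the $n$-factorization arises from the $(n+1)$-factorization by splitting each $w_{n+3}$ into $\run{cAc}$ and each $\ow_{n+3}$ into $\run{CaC}$. So an $n$-cut is an $(n+1)$-cut unless it borders a block $a$ or $A$.

The next lemma yields both the richness and the critical exponent of $\w$.

\begin{lemma}\label{lem:repeat}
Take two occurrences in $\w$, at distance $p>0$, of a word containing both $\m1$ and $\m2$. Extend them to the left and to the right for as long as they agree. The resulting word is $E_i^R\,\oE_j$ or its sister, for some $i$ and $j$ with $|i-j|\le2$ and $\ell_i+\ell_j\le p$.
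\end{lemma}

\begin{proof}
Consider the points between letters of $\w$ that lie in the first extended occurrence, including its ends, if any. Call such a point $k$ \emph{$n$-common} if $k$ and $k+p$ are $n$-cuts and the blocks starting there are both plain or both barred. The repeated word contains $\m{1002}$ or $\m{2001}$, whose midpoint is $0$-common. An $n$-common point forces $p\ge\ell_n$, so we can choose an $n$-common point $k$ with $n$ as large as possible.

Starting from $k$ and $k+p$, compare blocks of the $n$-factorization in both directions. Let $u$ be the maximal run on which they agree. A block $a$, $A$, $b$, or $B$ determines the block of the $(n+1)$-factorization that contains it, and its place in that block. If $u$ contained one of them, there would be an $(n+1)$-common point. A cut between $c$ and $C$ inside $u$ would also be $(n+1)$-common. Hence $u$ is empty, or is a single block $c$ or $C$.

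The two copies of $u$ are followed by different blocks. Up to taking sisters, one is $w_j$ with $j\in\{n,n+1\}$, and the other begins with $w_{j+1}$. The former is a block of the $j$-factorization, so it is followed in $\w$ by the word $\ow_j$. The agreement therefore continues to the right by exactly $E_j$. The mirror image of this argument applies on the left.

If $u$ is empty, we obtain $E_i^R\,\oE_j$ or its sister, with $i,j\in\{n,n+1\}$. At least two blocks lie between $k$ and $k+p$. The first has length at least $\ell_j$ and the last has length at least $\ell_i$.

Otherwise we may assume that $u=C$. Neither end of $u$ is $(n+1)$-common, so on each side one of the two differing blocks is $a$. We obtain $E_n^R\,C\,E_n=E_n^R\,\oE_{n+2}$. A plain block separates the two copies of $C$, so $p\ge\ell_n+\ell_{n+2}$.
\end{proof}

The factors not covered by the lemma can be read off the $0$-factorization. Those that avoid $\m2$ lie in
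\begin{equation}\label{eq:binary}
\m0w_0\m0=\m{00100},\qquad \m0w_1\m0=\m{0010110100},\qquad\text{or}\qquad \m0w_2\m0=\m{001011010010110100},
\end{equation}
where $w_i$ is a block, so that the displayed word has $\m2$ on both sides. Those that avoid $\m1$ are their sisters.

\begin{proposition}\label{prop:rich}
The word $\w$ is rich.
\end{proposition}

\begin{proof}
We claim that every right-special factor $v$ with $|v|\ge4$ is a suffix of some $E_m$ or $\oE_m$. Suppose first that $v$ contains both $\m1$ and $\m2$. Apply Lemma~\ref{lem:repeat} to two occurrences followed by different letters. Up to taking sisters, $v$ is a suffix of $E_i^R\,\oE_j$ with $i\le j+2$. Now $E_i$ is a prefix of $E_{j+2}$, hence of $w_{j+2}\ow_{j+2}$. So $v$ is a suffix of $\ow_{j+4}w_{j+2}\oE_j=\oE_{j+4}$.

Otherwise we may assume that $v$ avoids $\m2$. By~\eqref{eq:binary}, it ends in $\m{0010}$ or $\m{0100}$. The word $\m{10010}$ is always followed by $\m1$. The word $\m{0100}$ is followed by $\m2$, except at the end of the prefix $\m0w_1\m0$ of $\m0w_2\m0$. So $v$ is $\m{0010}$ or a suffix of $\m0w_1\m0$. These are suffixes of $\oE_2$ and $\oE_3$, which proves the claim.

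By~\eqref{eq:E}, the suffixes of the words $E_m$ and $\oE_m$ include at most four words of each length. Since $\m{12}$, $\m{21}$, $\m{102}$, $\m{201}$, and $\m{000}$ do not occur, no factor of length at least two can be followed by three different letters. Hence $\mathcal C(n+1)-\mathcal C(n)\le4$ for $n\ge4$.

On the other hand, $\ow_m$ is the central factor of $w_{m+3}$. So $\w$ contains arbitrarily long palindromes centered on each of
\[
\m1,\qquad\m2,\qquad\m{0110},\qquad\m{0220},\qquad\m{1001},\qquad\m{2002}.
\]
Thus $\mathcal P(n)+\mathcal P(n+1)\ge6$ for $n\ge4$, and equality holds in Theorem~\ref{thm:count} for these $n$. The only factors of length at most four that contain both $\m1$ and $\m2$ are $\m{1002}$ and $\m{2001}$. With~\eqref{eq:binary}, this gives $\mathcal C(n)=1,3,7,12,18$ and $\mathcal P(n)=1,3,3,4,4$ for $n=0,\dots,4$. So equality holds for $n\le3$ as well.
\end{proof}

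\section{The Critical Exponent}\label{sec:exponent}

\begin{proposition}\label{prop:upper}
We have $\ce(\w)\le1+\rho$.
\end{proposition}

\begin{proof}
Let $u$ be a factor with period $p$ and $|u|>2p$. If $u$ contains both $\m1$ and $\m2$, then so does its prefix of length $|u|-p$, which occurs twice at distance $p$. Lemmas~\ref{lem:repeat} and~\ref{lem:ratio} give
\[
|u|-p\le e_i+e_j\le\rho(\ell_i+\ell_j)\le\rho p.
\]
Otherwise we may assume that $u$ is a factor of $\m0w_2\m0$, since $\m{00100}$ has no factor of exponent greater than $2$. The alternating factors of $\m0w_2\m0$ have length at most four, so $u$ contains $\m{00}$ or $\m{11}$. As $|u|>2p$, this factor occurs in $u$ twice at distance $p$. Hence $p\ge8$ by~\eqref{eq:binary}, and $|u|/p\le18/8<1+\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:rich} and~\ref{prop:upper}, the infinite word $\lim w_n$ is rich and has critical exponent at most $1+\rho$. It remains to show that $\ce(\mathbf u)\ge1+\rho$ for every infinite ternary rich word $\mathbf u$.

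We may assume that $\ce(\mathbf u)<43/19$. Choose a uniformly recurrent bi-infinite word $\z$ whose factors are factors of $\mathbf u$, and take the factorizations constructed in the proof of Theorem~\ref{thm:structure}. For infinitely many $n$, the $n$-factorization has a block $w_n$ or $\ow_n$. Indeed, if this failed for both $n$ and $n+1$, then $\z$ would be a periodic alternation of $w_{n+2}$ and $\ow_{n+2}$.

For such an $n$, Proposition~\ref{prop:inner} gives a run $\run{CaC}$, up to taking sisters. By Lemma~\ref{lem:forbidden}, its neighbors lie in $\{b,c\}$, so $bCaCb$ is a factor of $\z$. Since $E_n$ is a prefix of both $b$ and $aC$, the word $E_n^R\,CaC\,E_n$ is a factor of both $\z$ and $CaCaCaC$. It has period $\ell_n+\ell_{n+2}$ and exponent
\[
\frac{2e_n+2\ell_{n+2}+\ell_n}{\ell_n+\ell_{n+2}}=1+\frac{e_n+e_{n+2}}{\ell_n+\ell_{n+2}}.
\]
By Lemma~\ref{lem:ratio}, this tends to $1+\rho$. Therefore $\ce(\mathbf u)\ge\ce(\z)\ge1+\rho$.
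\end{proof}

\section{Larger Alphabets}\label{sec:more}

Dvo\v{r}\'akov\'a and Pelantov\'a~\cite{DP} proved that the repetition threshold for rich words over $k$ letters tends to $2$. They conjectured that it equals $1+1/(3-\mu_k)$, where $\mu_k>2$ satisfies $\mu_k^{k-1}(\mu_k-2)=1$. The case $k=4$ is proved by computer in~\cite{DMP}. Lemma~\ref{lem:four} holds over any finite alphabet, with the same proof, for $(2+t)$-power-free words with $0<t\le1/3$. However, the conjectured extremal words over $k$ letters are built from words whose factors have $2k-1$ return words.

\begin{question}
Is there a version of Lemma~\ref{lem:four} for palindromes with at most $2k-2$ return words that gives the conjectured lower bound for every $k$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BMP} P.~Bal\'a\v{z}i, Z.~Mas\'akov\'a, and E.~Pelantov\'a, Factor versus palindromic complexity of uniformly recurrent infinite words, \emph{Theoret. Comput. Sci.} 380 (2007), 266--275.

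\bibitem{BPS} L.~Balkov\'a, E.~Pelantov\'a, and \v{S}.~Starosta, Infinite words with finite defect, \emph{Adv. in Appl. Math.} 47 (2011), 562--574.

\bibitem{BS} A.~R.~Baranwal and J.~Shallit, Repetitions in infinite palindrome-rich words, in \emph{WORDS 2019}; arXiv:1904.10028.

\bibitem{BDGZ} M.~Bucci, A.~De Luca, A.~Glen, and L.~Q.~Zamboni, A connection between palindromic and factor complexity using return words, \emph{Adv. in Appl. Math.} 42 (2009), 60--74.

\bibitem{CMP} J.~D.~Currie, L.~Mol, and J.~Peltom\"aki, The repetition threshold for ternary rich words, \emph{Electron. J. Combin.} 32(2) (2025), \#P2.55; arXiv:2409.12068.

\bibitem{CMR} J.~D.~Currie, L.~Mol, and N.~Rampersad, The repetition threshold for binary rich words, \emph{Discrete Math. Theor. Comput. Sci.} 22(1) (2020), \#6.

\bibitem{DJP} X.~Droubay, J.~Justin, and G.~Pirillo, Episturmian words and some constructions of de Luca and Rauzy, \emph{Theoret. Comput. Sci.} 255 (2001), 539--553.

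\bibitem{DMP} L.~Dvo\v{r}\'akov\'a, L.~Mol, and E.~Pelantov\'a, An automated approach to structure theorems for minimally repetitive rich words, arXiv:2611.13676 (2026).

\bibitem{DP} L.~Dvo\v{r}\'akov\'a and E.~Pelantov\'a, The limit of repetition thresholds of rich sequences, arXiv:2509.06104 (2025).

\bibitem{Furstenberg} H.~Furstenberg, \emph{Recurrence in Ergodic Theory and Combinatorial Number Theory}, Princeton University Press, 1981.

\bibitem{GJWZ} A.~Glen, J.~Justin, S.~Widmer, and L.~Q.~Zamboni, Palindromic richness, \emph{European J. Combin.} 30 (2009), 510--531.

\bibitem{Krieger} D.~Krieger, On critical exponents in fixed points of non-erasing morphisms, \emph{Theoret. Comput. Sci.} 376 (2007), 70--88.

\bibitem{PS} E.~Pelantov\'a and \v{S}.~Starosta, Languages invariant under more symmetries: overlapping factors versus palindromic richness, \emph{Discrete Math.} 313 (2013), 2432--2445.

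\bibitem{Vesti} J.~Vesti, Rich square-free words, \emph{Theoret. Comput. Sci.} 687 (2017), 48--61.

\end{thebibliography}

\end{document}
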